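\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}

\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\ov}{ov}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\hy}{\hat y}

\title{Maximum Coverage in Random Order Streams:\\ Below the Subsampling Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
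\maketitle

\begin{abstract}
In the maximum coverage problem we choose $k$ out of $m$ subsets of $[n]$ so
that their union is as large as possible. We study the space needed for a
$(1-1/e-\eps)$-approximation in one pass over a randomly ordered stream of sets.
The best known bound that is linear in $k$ is exponential in $1/\eps$.
Chakrabarti, McGregor and Wirth (ESA 2024) conjectured that
$\eps^{-2}k\polylog(n,m)$ bits, the size of a subsampled universe, are enough.
We prove the conjecture and show that even less space suffices.
\begin{enumerate}
\item {\em Upper Bound.} For every $k$ and $\eps$, one pass and
$\eps^{-3/2}k\polylog(n,m)$ bits suffice. With $k^{5/2}\polylog(n,m)$ bits we
obtain the optimal ratio $1-1/e$ with no loss at all. The post-processing time
is exponential in $k$.
\item {\em Lower Bound.} Every algorithm needs
$\Omega(\min\{k,1/\eps\}^2\log m)$ bits. So the exponent $3/2$ cannot be
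lowered below $1$, and the ratio $1-1/e$ itself needs space quadratic in $k$.
\item {\em Polynomial Time.} A one-line threshold rule attains the conjectured
bound in polynomial time whenever $k=\Omega(\eps^{-2}\log\eps^{-1})$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\paragraph{Background.} An instance of \emph{maximum coverage} consists of an
integer $k$ and $m$ subsets of a universe $[n]$. We must select at most $k$ of
the sets, and $\opt$ denotes the largest possible size of their union. The
greedy algorithm covers $(1-1/e)\opt$ elements, and a better constant is NP-hard
to achieve~\cite{Fei98}.

\paragraph{Data Stream Computation.} In the set streaming model~\cite{SG09} the
sets arrive one at a time, and the algorithm reports the IDs of its solution at
the end. Even one set may be too large to store. McGregor and Vu~\cite{MV19}
showed that a random sample of the universe, in which the optimum covers
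$\tO(\eps^{-2}k)$ elements, preserves the value of every solution to within
$\eps\opt$. (We write $\tO$ to hide factors $\polylog(n,m)$.) This
\emph{universe subsampling} underlies the known algorithms whose space is
polylogarithmic in $n$ and $m$, and none of those with a ratio near $1-1/e$ uses
less than $\eps^{-2}k$ space.

\paragraph{Random order.} In one pass over an adversarial order, small space
gives ratio $1/2$ and no more~\cite{BMKK14,FNSZ20}. In a uniformly random order,
$1-1/e-\eps$ is achievable for large $k$, even for general monotone submodular
functions~\cite{ASS19,LRVZ21}, whereas beating $1-1/e$ by a constant takes
$\Omega(m/k^2)$ space~\cite{MV19,LRVZ21}. These algorithms keep a pool of at
least $k$ items, and for coverage each item is an entire set. Warneke et
al.~\cite{WCW23} combined them with subsampling and obtained space
$\tO(k^2\poly(1/\eps))$. Chakrabarti, McGregor and Wirth~\cite{CMW24} obtained
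$\tO(k\exp(\poly(1/\eps)))$. They conjectured that $\tO(\eps^{-2}k)$ is
possible, and expected this to need a new approach.

\subsection{Our Results, Approach, and Related Work}

As in the work above, ratios are in expectation over the order and the
algorithm's coins. Our main result improves on the conjectured bound by a
polynomial factor and needs no assumption that $k$ is large.

\begin{result}[Upper Bound]\label{res:main}
For every $k\ge1$ and $\eps\in[0,1)$, there is a single-pass random order
algorithm that uses $\tO(k\cdot\min\{k,1/\eps\}^{3/2})$ bits and returns a
$(1-1/e-\eps)$-approximation of maximum coverage.
\end{result}

This follows from Theorem~\ref{thm:main}. Each set is processed in polynomial
time, and the post-processing takes time $k^{O(k)}\poly(n,m)$. The case $\eps=0$
is allowed. To our knowledge, no earlier single-pass algorithm reaches $1-1/e$
itself for all $k$ in space $\poly(k,\log mn)$.

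The algorithm does not simulate greedy. On a short prefix of the stream it
learns a fractional solution that nearly maximizes a concave relaxation. It then
freezes this solution and sketches the later sets that violate its optimality
condition. The key inequality (Lemma~\ref{lem:key}) says that a suitable mixture
of the frozen solution and the violating optimal sets always achieves $1-1/e$.
It also says that the mixture does strictly better unless almost every optimal
element is fractionally covered about once and few optimal sets are violators.
In that rigid case the quantities we estimate have small variance, so a sample
far smaller than $\eps^{-2}k$ is accurate enough. In every other case the
surplus pays for the sampling error.

\begin{result}[Lower Bound]\label{res:lb}
For large $k$ and small $\eps\ge0$, every single-pass random order
$(1-1/e-\eps)$-approximation algorithm uses
$\Omega(\min\{k,1/\eps\}^2\log m)$ bits.
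\end{result}

This is Theorem~\ref{thm:lb}. Taking $\eps=1/k$ shows that a bound
$\tO(k/\eps^c)$ valid for all $k$ and $\eps$ must have $c\ge1$. Our bounds do not
match: the best exponent lies in $[1,3/2]$, and the space needed for the exact
ratio $1-1/e$ lies between $k^2$ and $k^{5/2}$, up to logarithmic factors.

\begin{result}[Polynomial Time]\label{res:poly}
There is a polynomial-time single-pass random order algorithm that uses
$\tO(\eps^{-2}k)$ bits and has ratio $1-1/e-\eps-O(\sqrt{\log k/k})$.
\end{result}

This is Theorem~\ref{thm:warm}. For $k=\Omega(\eps^{-2}\log\eps^{-1})$ the last
term is $O(\eps)$. For smaller $k$, the algorithm of Result~\ref{res:main} runs
in time $\exp(\poly(1/\eps))\poly(n,m)$.

\section{Further Related Work}

\paragraph{Submodular maximization in streams.} Norouzi-Fard et
al.~\cite{NTM18} were the first to beat $1/2$ in random order. Recent work treats
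matroids and $p$-systems in random order~\cite{BFLS26,Agg26}, and the number of
passes needed in adversarial order~\cite{HMM26}. Those algorithms store whole
items and evaluate the objective through an oracle, so they do not give the bit
bounds sought here.

\paragraph{Techniques.} Learning a filter on a sample and keeping its violators
appears in~\cite{KMVV13,Ber20,BFLS26}. The concave relaxation is the Poisson
relaxation of Dughmi et al.~\cite{DRY11}. We optimize a variant of it by
Frank--Wolfe steps~\cite{Cla10}, in the spirit of non-oblivious local
search~\cite{FW14}, using Misra--Gries counters~\cite{MG82}. Lemma~\ref{lem:fast}
is a relative of the ``optimistic rates'' of learning theory~\cite{SST10} and
uses Maurey's sampling argument. Lemma~\ref{lem:order} is the conditioning
argument of~\cite{ASS19,LRVZ21}, and Stage~1(b) below is the stochastic greedy
algorithm of~\cite{MBKVK15}. Exponentially updated prices are standard in online
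allocation~\cite{AD15}. Our lower bound adapts the proof by Hadar et
al.~\cite{HLPS19} of the Gap-Hamming lower bound~\cite{CR12} to events of
polynomially small probability.

\section{Preliminaries}

The algorithm knows $n$, $m$ and $k\le m$. A set arrives as an ID followed by its
elements, each listed once. Fix an optimal collection $\cO$ of $k$ sets. ``With
high probability'' (w.h.p.) means with probability $1-(mn)^{-\Omega(1)}$, with as
large a constant in the exponent as we like. Reals are stored to $\polylog(n,m)$
bits. Rounding and the failure of w.h.p.\ events change our expectations by
$1/\poly(mn)$, which we ignore.

\paragraph{Arrival times.} We give the sets independent uniform arrival times in
$[0,1]$. The algorithm simulates these by generating the order statistics one
after another. Our algorithms act on an arrival if it passes a test, or if it is
the best in a prescribed time window (with ties broken by ID). Such sets are
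\emph{active}. The \emph{transcript} at time $t$ consists of the hash functions
and the active sets so far, with their times.

\begin{lemma}\label{lem:order}
Let $t$ be a time not interior to a window. Given the transcript at time $t$, the
arrival times of the sets outside it are independent, and each is uniform on a
subset of $[0,1]$ that contains $(t,1]$.
\end{lemma}
\begin{proof}
A given transcript occurs if and only if its sets have the listed times and every
other set avoids the times at which it would have been active. This is a product
event.
\end{proof}

\paragraph{Units and scores.} We make parallel runs for the guesses
$v=1,2,4,\ldots,2^{\lceil\log n\rceil}$. In run $v$ each element has weight
$k/v$, and all sizes are measured in these weights. The \emph{correct} run is the
one in which $k/2<\opt\le k$. Each run reports a \emph{score}, which w.h.p.\ is a
lower bound on the expected coverage of its solution, whether or not the run is
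correct. We kill runs that exceed the space bound, and return the solution with
the best score in the original units. It therefore suffices to bound the space
and the expected score of the correct run.

\paragraph{Sampling.} Let $W$ be a set of elements of equal weight $\omega_0$.
Write $\ip f_W=\omega_0\sum_{u\in W}f(u)$ and $|A|_W=\ip{\one_A}_W$. A
\emph{sample of $W$ at resolution $r$} keeps each element with probability
$\min\{1,r\omega_0\}$ and gives it weight $\max\{\omega_0,1/r\}$. In a family of
functions, we say that $f$ has \emph{complexity} $j\ge1$ if it is determined by
$O(j\log mn)$ bits, for instance by a sequence of $j$ input sets.

\begin{lemma}[Sampling]\label{lem:samp}
Fix a family of functions $W\to[-1,1]$ of complexity at most $J\le\poly(mn)$. Let
$R$ be a sample at resolution $r$, drawn with $O(J\log mn)$-wise independence.
There is $\Lambda=O(\log mn)$ such that w.h.p., for all $f$ of complexity $j$ and
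all $\kappa\in(0,1]$,
\[
|\ip f_W-\ip f_R|\le\kappa\min\{\ip{f^2}_W,\ip{f^2}_R\}+\frac{\Lambda j}{\kappa r}.
\]
\end{lemma}
\begin{proof}
Let $q=\Theta(j\log mn)$ be even. The $q$th moment of the error is the same as
under full independence. So the moment form of Bernstein's inequality bounds the
error by $O(\sqrt{q\ip{f^2}_W/r}+q/r)$ with probability $1-e^{-q}$. Take a union
bound and use AM--GM. The same bound for $f^2$ gives
$\ip{f^2}_W\le2\ip{f^2}_R+O(q/r)$.
\end{proof}

\begin{lemma}[Dependent Rounding~\cite{Sri01}]\label{lem:round}
If $z\in[0,1]^N$ has an integer sum, one can efficiently draw a subset of $[N]$
of size $\sum_iz_i$ that misses each $I\subseteq[N]$ with probability at most
$\prod_{i\in I}(1-z_i)$.
\end{lemma}

\section{Warm-Up: A Polynomial-Time Algorithm}

An optimal set that has been picked has marginal value zero. So an algorithm that
builds only one solution has no need to keep old sets in a pool. The remaining
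task is to pick about $k$ sets without knowing the right threshold.

\begin{theorem}\label{thm:warm}
There is a polynomial-time single-pass random order algorithm with ratio
$1-1/e-\eps-O(\sqrt{\log k/k})$ that uses $\tO(\eps^{-2}k)$ bits.
\end{theorem}
\begin{proof}
Assume $k\ge2$ and let $\eta=\sqrt{\ln k/k}$. Work on a sample at resolution
$\Lambda\eps^{-2}$. By Lemma~\ref{lem:samp}, this changes the value of each
solution in the correct run by $O(\eps k)$. Let $C$ be the union of the $N$ sets
picked so far. Pick a set $S$ arriving at time $t$ if
\[
e^t\,|S\setminus C|\ \ge\ p(t):=\tfrac1k(1+\eta)^Ne^{-\eta kt}.
\]
Let the picks have times $t_i$, gains $g_i$ and prices $p_i$, and put
$r(t)=\opt-|C(t)|$. By Lemma~\ref{lem:order}, each optimal set not yet picked
arrives at rate at least $1$. Hence
\[
\EE\sum_i(e^{t_i}g_i-p_i)\ge\EE\int_0^1\sum_{O\in\cO}\big(e^t|O\setminus C|-p\big)^+dt
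\ge\EE\int_0^1(e^tr-kp)\,dt .
\]
We have $e\,r(1)-\opt=\int_0^1e^tr\,dt-\sum_ie^{t_i}g_i$. Moreover, $p$ jumps by
$\eta p_i$ at each pick and otherwise decays at rate $\eta kp$. Therefore
\[
\EE[e\,r(1)-\opt]\le\EE\Big[k\int_0^1p\,dt-\sum_ip_i\Big]
=\frac{p(0)-\EE\,p(1)}{\eta}\le\frac1{\eta k}.
\]
Every pick has $p_i\le eg_i=O(k)$. So $(1+\eta)^{N-1}=O(k^2e^{\eta k})$, that is,
$N\le k(1+O(\eta))$. Return the $k$ picks with the largest gains. They cover at
least the sum $G$ of their gains, which is a $1-O(\eta)$ fraction of $|C|$. The
score is $(1-\eps)G-\eps k$. We store only $C$, the IDs and the gains. Finally,
rescale $\eps$.
\end{proof}

\section{Below the Subsampling Barrier}

\begin{theorem}\label{thm:main}
Let $\delta$ be a power of two with
$1/(\sqrt k\polylog(n,m))\le\delta\le1/\polylog(n,m)$, where the latter
polylogarithm is large enough. There is a single-pass random order algorithm that
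uses $\tO(k/\delta^3)$ bits and has ratio $1-1/e+\Omega(1/k)-\tO(\delta^2)$.
\end{theorem}

Result~\ref{res:main} follows on taking
$\delta^2=\max\{\eps,1/k\}/\polylog(n,m)$.

We choose parameters in the following order. The absolute constants
$c_0,C_0,\gamma_0$ come from Lemma~\ref{lem:key}. Then $K$ and $k_0$ are large
constants, $L$ is a large power of $\Lambda$, and $L'$ is a large power of $L$.
Put $T=\lceil L'\delta k\rceil$ if $k\ge k_0$, and $T=0$ otherwise. In the
analysis $O(\cdot)$ may depend on $K$. The notation $\tO(\cdot)$ may hide powers
of $L$, but it hides powers of $L'$ only in space bounds. All samples are
independent of one another and use Lemma~\ref{lem:samp} with $J=\tO(k/\delta)$.

\subsection{The Algorithm}

\paragraph{Stage 1: Cleaning.} This stage limits the sizes of the sets and the
overlaps between optimal sets.
\begin{enumerate}
\item[(a)] Draw samples $W_1,W_2$ of $[n]$ at resolutions $\delta^{-4}$ and
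$\delta^{-3}$, and let $W=W_1$. Until time $\delta$, pick every set with
$|S\setminus B|_W>K$, where $B$ is the union of the picks so far. If $|B|_{W_1}$
ever exceeds $K\delta k$, we have an \emph{overflow}: switch to $W=W_2$ and keep
applying the rule until time $2\delta$. Let $N_0$ be the number of picks, and
kill the run if $N_0>4k/K$. From now on a set is \emph{large} if
$|S\setminus B|_W>K$, and \emph{small} otherwise.
\item[(b)] Starting at time $2\delta$, take $T$ windows of length $(\ln k)/k$.
From each, pick the small set (if any) that maximizes $|S\setminus C|_W$, where
$C$ is the union of all picks so far, including those of (a).
\end{enumerate}
Put $b=(N_0+T)/k$. We store $B\cap W$ and $C\cap W$ exactly. From here on we
replace each set $S$ by $S\setminus C$ and omit the subscript $W$.

\paragraph{Stage 2: Learning.} Draw a sample $R$ of $W$ at resolution
$\delta^{-3}$. W.h.p.\ every small set has $|S|_R=|S|\pm O(\delta)\le2K$. Define
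\[
w(y)=\min\{e^{1-y},2\},\qquad \psi(y)=\int_0^y(2-w(z))\,dz,\qquad y_0=1-\ln2 .
\]
The function $\psi$ is convex and nondecreasing, and it vanishes on $[0,y_0]$. We
maintain weights $x_S\ge0$ on the IDs of small sets, with $\sum_Sx_S\le k$. They
define the fractional coverage $y=\sum_Sx_S\one_S$. We cannot afford to store $y$
even on $R$, so we keep counters $\hy\le y$ on $R$, and two scalars $\sigma,\rho$.
All of these start at zero. Put
\[
g(S)=|S|+(1+\delta)\ip{(w(\hy)-1)\one_S}_R,\qquad
\lambda=\tfrac1k\big(\sigma-(1+\delta)\ip{\hy\,\psi'(\hy)}_R\big).
\]
The stage has phases $i=1,\ldots,I$, each of duration $\delta$. Phase $i$ has
tolerance $\phi_i=16K\cdot2^{-i}$, and $I$ is the first index with
$\phi_I\le\delta^2$. In phase $i$ a small set has a \emph{price} $p_i(S)$, with
$p_1=0$, and a \emph{margin} $M(S)=g(S)-p_i(S)-\lambda$. The phase runs as
follows.
\begin{enumerate}
\item \emph{Pin} the elements with $\hy>y_0$ for the duration of the phase.
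\item When a small set $S$ arrives, let $t$ be the time elapsed since the last
step of the phase, or since its start if there has been none. If
$M(S)\ge\phi_i+128Kkt/\delta$, make a \emph{step} of size $\eta=M(S)/(16K)$:
\begin{itemize}
\item multiply $x,\hy,\sigma,\rho$ by $1-\eta/k$;
\item add $\eta$ to $x_S$ and to the counters of $S\cap R$, and add
$\eta(|S|+(1+\delta)|S|_R-p_i(S))$ to $\sigma$;
\item while the unpinned elements with positive counters have $R$-measure above
$Lk$, decrease all their counters at unit rate and increase $\rho$ at unit rate.
\end{itemize}
\item At the end, save $\hy$ and $\lambda$. They define
$p_{i+1}(S)=p_i(S)+(M(S)-\phi_i)^+$ for every small $S$.
\end{enumerate}
Let $\tau$ be the time at which Stage 2 ends. From now on
$x,y,\hy,\rho,g,\lambda$ denote the final values, and $p=p_{I+1}$.

\paragraph{Stage 3: Filtering.} Each set has a resolution $r(S)$. A large set has
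$r(S)=\delta^{-2}$, and a set on which we stepped has $r(S)=\delta^{-1}$. For any
other set, $r(S)$ is the largest power of two that is at most
$\min\{p(S),1\}/\delta^2$, or $0$ if $p(S)<\delta^2$. The \emph{pool} consists of
the sets on which we stepped and the sets with $r(S)\ge1$ that arrive after time
$\tau$. Draw samples $R_r$ of $R$ at resolutions $r=1,2,4,\ldots,\delta^{-2}$.
For a set in the pool we store its ID, $|S|_R$, and $S\cap R_r$ for all
$r\le r(S)$. Lemma~\ref{lem:score} adds a few further statistics.

\paragraph{Post-processing.} For $a\in[0,1]$ define
\[
(\theta,\mu)=
\begin{cases}
(1/(1+0.6a),\ 1)& a\le3/5,\\
(0.7,\ 1)& 3/5<a\le3/4,\\
(2/3,\ 1.2)& a>3/4,
\end{cases}
\qquad c=1-b-\theta a,\qquad \chi(y)=(1-cy/k)^k .
\]
Note that $c\ge1/5$. A \emph{candidate} is a number $a\in\{0,1/k,\ldots,1\}$
together with a collection $\cB$ of at most $ak$ sets from the pool. Let $A$ be
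the union of $\cB$. To round a candidate, pad $\cB$ with empty sets to size $ak$,
and draw $k$ sets independently from $x/k$ (the missing probability goes to the
empty set). Apply Lemma~\ref{lem:round} with value $\theta$ on each member of
$\cB$ and value $c$ on each draw. Together with the picks of Stage 1 this gives
at most $k$ sets, whose expected coverage in $W$ is at least
\begin{equation}\label{eq:value}
|C|+\ip{1-\chi(y)}+\theta\ip{\chi(y)\one_A}.
\end{equation}
We score every candidate as in Lemma~\ref{lem:score} and round the best one.

\subsection{Analysis of the Stream}

Unless stated otherwise we consider the correct run. Let $U$ be the union of the
optimal sets (with $C$ removed), and $U^*$ the union of the large ones. Let $O'$
be the part of $O\in\cO$ that also lies in another optimal set. Define
\[
h=\sum_{O\in\cO\text{ small}}|O'|,\qquad \bar y=\min\{y,1\},\qquad
D(y)=\min\{(y-1)^2,1\},\qquad Y=\ip{\bar y(1-\one_U)}_R .
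\]

\begin{lemma}\label{lem:clean}
W.h.p.\ the following hold: $N_0\le2|B|/K\le4k/K$; an overflow implies
$|B|\ge K\delta k/2$; and the large sets arriving after Stage 1(a) have
$\sum_S|S\setminus B|=\tO(k/\delta)$, where $S$ is the original set. Moreover,
\[
\EE|C\setminus B|\ge\tfrac Tk\,\EE\big[|U|+h/2-|U^*|\big]-O(T/k).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:samp}, any $k$ sets have measure at most $2k$ in $W_1$ and in
$W_2$. Also, a union of at most $k$ sets whose $W_1$-measure exceeds $K\delta k$
has at least half that measure in $W_2$. Each pick gains more than $K$, so the
first two claims follow.

For the third, consider the period $[0,\delta]$ (cut off at an overflow), or the
period $[\delta,2\delta]$ after an overflow. Let $X(t)$ be the sum of
$|S\setminus B|$ over the unseen sets with $|S\setminus B|>K$; put $X=0$ after a
cut-off. Within the period $X$ is nonincreasing. The measure of $B$ grows at
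expected rate at least $X$, and by at most $2k$ in total. Split the period into
$\Lambda$ equal pieces. Whatever the past, Markov's inequality gives
$X\le4k\Lambda/\delta$ at the end of a piece with probability at least $1/2$. So
this holds w.h.p.\ at the end of the period.

For the last claim, apply Lemma~\ref{lem:order} at the start of a window. The
optimal sets not yet picked fall in the window independently, each with
probability at least $(\ln k)/k$. Thin these probabilities to exactly
$(\ln k)/k$, and treat picked and large sets as having gain zero. With
probability at least $1-1/k$ some optimal set is present, and a random one of
those present is uniform in $\cO$. So the expected gain is at least $(1-1/k)/k$
times the current total residual size of the small optimal sets. This total only
decreases with time. By counting element by element, its final value is at least
$|U|+h/2-|U^*|$, which is $O(k)$.
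\end{proof}

\begin{lemma}\label{lem:learn}
W.h.p.\ Stage 2 makes $O(k/\delta^2)$ steps, and:
\begin{enumerate}
\item[(i)] $g(S)-\lambda\le p(S)+\delta^2$ for every small set $S$;
\item[(ii)] the small sets arriving after time $\tau$ have
$\sum_Sp(S)=\tO(k/\delta)$;
\item[(iii)] $0\le y-\hy\le\rho$ on $R$, and $\rho\le2Y/(Lk)$;
\item[(iv)] $k\lambda\le\ip y+(1+\delta)\ip{y(w(y)-1)}_R+O(Y/L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the potential $\Psi=\sigma-(1+\delta)\ip{\psi(\hy)}_R$. Before counters are
decreased, a step changes $\Psi$ by a concave function of $\eta$. Its derivative
at $0$ is $M(S)$, and its second derivative is at least
$-4\ip{(\one_S-\hy/k)^2}_R\ge-16K$. Decreasing counters cannot lower $\Psi$. As
long as $\Psi\ge0$ we have $\sigma\ge0$, $\lambda\ge-8K$ and $g(S)\le5K$, so
$M(S)\le16K$ and $\eta\le1$. By induction this always holds, and each step raises
$\Psi$ by at least $M(S)^2/(32K)$.

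At the start of phase $i$ all margins are at most $2\phi_i$, by the definition of
$p_i$. Ignoring decreases, any later state of the phase is a convex combination
of the initial state and of the states reached by steps of size $k$. Bound $\psi$
from below by its tangent at the initial counter values. Decreases do not affect
this bound, since the tangent at an unpinned element is zero. Hence $\Psi$ rises
by at most $2\phi_ik$ in the phase. It follows that the steps of the phase have
$\sum M^2\le64K\phi_ik$ and $\sum M\le64Kk$, and that there are at most
$64Kk/\phi_i$ of them. By the stepping rule, their waiting times add up to at
most $\delta/2$. So all steps occur in the first half of the phase.

Condition on the entire past at a step, or at the start of the phase. There is a
further step if some unseen small set $S$ arrives within time
$\delta(M(S)-\phi_i)^+/(128Kk)\le\delta/2$. So the probability of no further step
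is at most $\exp(-\delta\sum_S(M(S)-\phi_i)^+/(128Kk))$. A union bound over the
steps shows that w.h.p.\ this sum is $\tO(k/\delta)$ at the end of the phase.
Summing over phases gives (ii). Item (i) follows from the definition of $p$.

Each unit added to $\rho$ increases $y-\hy$ by at most one unit at any element,
and increases $\ip{y-\hy}_R$ by at least $Lk$. All these quantities are rescaled
together. So $y-\hy\le\rho$ and $Lk\rho\le\ip{y-\hy}_R\le2Kk$. In particular
$\rho\le1$, and therefore $Lk\rho\le\rho|U|_R+Y$, which gives (iii).

Prices are nonnegative, so $\sigma\le\ip y+(1+\delta)\ip y_R$. The function
$y\psi'(y)$ is $O(1)$-Lipschitz and vanishes outside $\{y>y_0\}$, a set of
$R$-measure $O(k)$. Thus replacing $\hy$ by $y$ in $k\lambda$ costs $O(\rho k)$,
and (iv) follows.
\end{proof}

\paragraph{Space.} Stage 1 stores $O((\delta k+T)\delta^{-4}+k\delta^{-3})$
elements. This is $\tO(k/\delta^3)$, because $\delta^{-1}=\tO(k)$. Each saved
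vector $\hy$ has $O(Lk/\delta^3)$ nonzero entries. By Lemma~\ref{lem:samp}, a
small set in the pool takes $\tO(r(S))$ bits, and a large one takes
$\tO(|S\setminus B|/\delta^2)$. By Lemmas~\ref{lem:clean} and~\ref{lem:learn},
each of the three kinds of pool sets takes $\tO(k/\delta^3)$ bits in total.

\subsection{The Key Inequality}

The three parts of the next lemma will be applied to the elements of
non-violating optimal sets, to those of violating optimal sets, and to all other
elements.

\begin{lemma}\label{lem:key}
There are absolute constants $0<c_0\le1/20$, $C_0$ and $0<\gamma_0\le1/10$ with
the following property. Let $a\in\{0,1/k,\ldots,1\}$, $0\le b\le\gamma\le\gamma_0$
and $y\in[0,k]$. Put $\mu'=(1-\gamma)\mu$, and write $w,\chi,D$ for the values of
these functions at $y$. Then
\begin{align*}
G_2&:=1-e\chi+\mu'w-\mu'(1-a)yw&&\ge-b+c_0(a^2+D+1/k)-C_0\gamma^2,\\
G_1&:=1-e(1-\theta)\chi-\mu'(1-a)yw&&\ge-b+c_0(a^2+D+1/k+\gamma)-C_0\gamma^2
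\quad\text{if }a>0,\\
G_0&:=e(1-\chi)-\mu'(1-a)yw&&\ge c_0\bar y .
\end{align*}
\end{lemma}
\begin{proof}
First take $b=\gamma=0$ and replace $\chi$ by $e^{-cy}$. We claim that then
\begin{equation}\label{eq:base}
G_2=\Omega(a^2+D),\qquad G_1=\Omega(a+D),\qquad G_0=\Omega(\bar y).
\end{equation}
Put $\pi=1-\theta$, $d=\theta a=1-c$ and $\nu=\mu(1-a)$. In all cases $\nu\le c$.
Hence $G_0\ge c\,(e(1-e^{-y})-yw)\ge c\bar y/10$.

On $[0,y_0]$ the function $G_2$ is concave, and $G_2(0)\ge3-e$. So it suffices to
bound $G_2$ for $y\ge y_0$, where $w=e^{1-y}$. Replacing $w$ by $e^{1-y}$ can only
decrease $G_1$. Thus we may take $w=e^{1-y}$ in both. Calculus gives
$1-yw=\Omega(D)$ and, with $H=e\,d\,c^{c/d}$ and $\alpha\ge0$,
\[
e^{1-cy}-\mu w\le H\mu^{-c/d},\qquad \alpha w+\nu yw\le\nu e^{\alpha/\nu}.
\]

Suppose $0<a\le3/5$; the case $a=0$ is immediate. Then $\pi=0.6d$ and $d<0.45$.
We have $\ln(a/d)=-\ln(1-0.6d)\ge0.6d+0.18d^2$, whereas
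\[
\ln(H/d)=\sum_{j\ge1}\frac{d^j}{j(j+1)}\le\frac d2+\frac{d^2}6+\frac{d^3}6 .
\]
So $a-H=\Omega(a^2)$, and $G_2\ge a-H+(1-a)(1-yw)=\Omega(a^2+D)$. Next,
$\pi/\nu\le0.662$, so $\nu(e^{\pi/\nu}-1)\le1.42\pi$. Therefore
\[
G_1\ge1-\pi H-\nu e^{\pi/\nu}\ge a-\pi(a+1.42)=\frac{0.148a}{1+0.6a}.
\]
Also $G_1\ge1-yw-O(a)$. A convex combination of the two bounds gives
$G_1=\Omega(a+D)$.

Suppose $a>3/5$. For fixed $\theta,\mu,y$, both $G_1$ and $G_2$ are concave in
$a$, so it suffices to check the endpoints of the two ranges. We use
$G_2\ge1-\nu-H\mu^{-c/d}$. From $e^{1-cy}\le de+cw$ we get
$G_1\ge1-\pi de-\nu e^{\pi c/\nu}$, and for $\nu=0$ we use $G_1\ge1-\pi e$. These
bounds evaluate as follows, which proves~\eqref{eq:base}.
\[
\begin{array}{c|cccc}
(a,\theta,\mu)&(3/5,\,0.7,\,1)&(3/4,\,0.7,\,1)&(3/4,\,2/3,\,1.2)&(1,\,2/3,\,1.2)\\\hline
G_2\ge&0.06&0.02&0.13&0.04\\
G_1\ge&0.03&0.12&0.02&0.09
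\end{array}
\]

Now we restore $b$, $\gamma$ and $\chi$. Lowering $c$ by $b$ raises $e^{1-cy}$ by
at most $b/(1-b-d)=b+O(ab+b^2)$, and also by at most $O(b\bar y)$. Replacing
$\mu$ by $\mu'$ changes $G_2$ by $O(\gamma(\sqrt D+a))$. By AM--GM, and since
$b\le\gamma\le\gamma_0$, these losses are covered by $b+O(\gamma^2)$ and half of
the bounds in~\eqref{eq:base}. Replacing $\mu$ by $\mu'$ raises $G_0$ and $G_1$ by
$\gamma\nu yw$. This is $\Omega(\gamma)$ unless $a>3/5$ or $|y-1|>1/2$, and in
those cases~\eqref{eq:base} already gives $G_1=\Omega(1)$. Finally,
$\chi\le\exp(-cy-c^2y^2/(2k))$. So passing to $\chi$ never hurts, and it gains
$\Omega(1/k)$ in $G_2$ unless $D\ge1/4$. In $G_1$ the term $1/k$ is covered by
$a\ge1/k$.
\end{proof}

\subsection{Sampling Errors}

The vector $x$ depends on $R$, so we need bounds that hold for all $x$ at once.
Write $\Delta(f)=\ip f-\ip f_R$, and define
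\[
Z=\Delta(y)-\tfrac\delta4\ip{y\one_{y\ge2}}_R .
\]
Since every small set has $|S|_R=|S|\pm O(\delta)$, we have $|Z|=O(\delta k)$. The
next lemma says that $Z$ accounts for nearly all of the error in the value of
$x$.

\begin{lemma}\label{lem:fast}
W.h.p., for all $x$ supported on small sets with $\sum_Sx_S\le k$, and all $a$,
\[
e\,\Delta(1-\chi(y))\ge Z-O\big((\ip{D(y)\one_U}_R+Y)/L\big)
-\tO\big(\delta^2k+\delta\sqrt k+\delta(a+b)k\big).
\]
\end{lemma}
\begin{proof}
We write each function as an average of functions determined by a random sequence
of input sets, apply Lemma~\ref{lem:samp} to each of those, and average. The
sequences have Poisson or binomial length with mean at most $k/\delta$, so those
longer than $J$ contribute negligibly. Note that $U$ and the input sets are fixed
before $R$ is drawn.

The values $1-\chi(y)$ and $1-e^{-y}$ are the probabilities of being covered by
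the first $J_1\sim\Bin(k,c)$, respectively $J_2\sim\Poi(k)$, draws from $x/k$.
The two covered sets differ in measure by at most $K|J_1-J_2|$, and
$\EE|J_1-J_2|=O((a+b)k+\sqrt k)$. Taking $\kappa=\delta$, we may therefore replace
$\chi(y)$ by $e^{-y}$ within the stated error.

Let $s=\log_2(1/\delta)$, $X\sim\Poi(y)$ and $q(y)=\Pr[X\ge s]$. Then
\begin{equation}\label{eq:split}
e(1-e^{-y})=y-yq(y)+\EE\big[e\one_{X\ge1}-X\one_{X\le s}\big].
\end{equation}
For the second term we use the identity
\[
yq(y)=s(s+1)\int_0^1\beta^{-2}\Pr[\Poi(\beta y)=s+1]\,d\beta .
\]
The probability in the integral is that of being covered exactly $s+1$ times by
$J_\beta\sim\Poi(\beta k)$ draws. No element is so covered if $J_\beta\le1$, and
$\EE[J_\beta\one_{J_\beta\ge2}]\le\min\{\beta k,\beta^2k^2\}$. With
$\kappa=\delta/4$ we get $\Delta(yq)\le\frac\delta4\ip{yq}_R+\tO(\delta^2k)$.
Since $q(2)=O(\delta)$, it follows that $\Delta(y-yq)\ge Z-\tO(\delta^2k)$.

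For the last term of~\eqref{eq:split}, take $\Poi(k/\delta)$ draws from $x/k$.
Let $N\sim\Poi(y/\delta)$ be the number of them that cover a given element, and
realize $X$ as $\Bin(N,\delta)$. Define
\[
f=\EE\big[e\one_{X\ge1}-X\one_{X\le s}\mid N\big]-(e-2)\one_U ,
\]
so that $|f|=O(s)$. Outside $U$ we have $|f|=O(s\min\{\delta N,1\})$, and so
$\EE f^2=O(s^2\bar y)$.

On $U$, put $z=\delta N$. If $z\le2$ then
$f=e(1-e^{-z})-z-(e-2)+O(\delta)=O((z-1)^2+\delta)$. Thus $|f|=O(sD(z)+\delta)$
for all $z$. For $y\le2$ we have $D(z)\le2D(y)+2(z-y)^2$ and
$\EE(z-y)^4=O(\delta^2)$, while for $y>2$ we have $D(y)=1$. Hence
$\EE f^2=O(s^2(D(y)+\delta^2))$ on $U$.

Applying Lemma~\ref{lem:samp} to $f/O(s)$ with $\kappa=1/(Ls)$ gives
\[
\EE|\Delta(f)|\le O\big((\ip{D(y)\one_U}_R+Y)/L\big)+\tO(\delta^2k).
\]
Finally, $\kappa=\delta^2$ gives $|\Delta(\one_U)|=\tO(\delta^2k+\delta)$.
\end{proof}

We now define the scores. For a candidate $(a,\cB)$ let
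$\omega=\chi(\min\{\hy+\rho,k\})$, so that $\chi(y)-\rho\le\omega\le\chi(y)$ on
$R$. Group the small sets of $\cB$ into classes $\cB_r$ by resolution. Let $A_r$
be the union of the large sets of $\cB$ and of the classes above $r$. Let $n_r$
count the sets of $\cB_r$ that contain an element, and put
\[
\ov_r=\big\langle\omega\cdot\big((n_r-1)^++\one_{n_r\ge1}\one_{A_r}\big)\big\rangle_R,
\qquad \kappa_r=\frac1{L+r\delta}.
\]
The $\omega$-weight that class $r$ adds to $A_r$ is exactly
$\sum_{S\in\cB_r}\ip{\omega\one_S}_R-\ov_r$.

\begin{lemma}\label{lem:score}
With $\tO(k/\delta^3)$ further bits we can compute a score for every candidate.
W.h.p.\ it is a lower bound on the candidate's expected coverage in every run. In
the correct run it is w.h.p.\ at least
\begin{align*}
&|C|+\ip{1-\chi(y)}+\theta\ip{\chi(y)\one_A}_R
-2\delta k\,\one_{\mathrm{overflow}}-\tO(\delta^2k+\delta+\delta|\cB|)
-O(\delta|A|_R+\rho k)\\
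&\qquad-O\Big(\sum_{r:\cB_r\ne\emptyset}\big(\kappa_r\ov_r+L^2|\cB|/r\big)
+\frac1L\sum_{S\in\cB\text{ stepped on}}\ip{(\omega-\chi(1))^2\one_S}_R\Big).
\end{align*}
\end{lemma}
\begin{proof}
We replace each quantity in~\eqref{eq:value} by a lower confidence bound. None of
these bounds relies on the guess being correct.

\emph{From the universe to $W$.} Apply Lemma~\ref{lem:samp} to unions of $k$
sets, with $\kappa=\delta$ after an overflow and $\kappa=\delta^2$ otherwise.

\emph{The term $\ip{1-\chi(y)}$.} Keep $\Lambda\delta^{-3}$ independent
reservoirs. Each has $k$ slots and its own sample of $W$ at resolution $1$, drawn
with $\Lambda$-wise independence. At each step of Stage 2, each slot is
overwritten by the sampled part of $S$ with probability $\eta/k$. At the end the
slots are independent draws from $x/k$. If $N$ counts the slots containing an
element, then the sampled value of $\ip{1-(1-c)^N}$ is an unbiased estimate. Its
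variance is $O(k)$, as each slot has measure at most $K$. A median of means has
error $O(\sqrt{k\delta^3})=O(\delta^2k+\delta)$ for every $c$.

\emph{The term $\ip{\chi(y)\one_A}$.} The function $\chi(y)\one_A$ is an average
of indicators of complexity $O(k)$. So this term is at least
$(1-\delta)\ip{\omega\one_A}_R-\tO(\delta^2k)$. We bound $\ip{\omega\one_A}_R$
class by class, using that $\omega$ is independent of the samples $R_r$.
\begin{itemize}
\item We estimate the $\omega$-weight of the union of the large sets on
$R_{\delta^{-2}}$, with $\kappa=\delta$.
\item For a small set arriving after time $\tau$, we can recover
$\ip{\omega\one_S}_R$ for every $c$. Indeed,
$\chi(z)=\sum_j(1-c)^j\Pr[\Bin(k,z/k)=j]$ and $1-c\le4/5$. So it suffices to
store the first $O(\log mn)$ coefficients, summed over $S\cap R$, when $S$
arrives.
\item For a set on which we stepped, we know $\chi(1)|S|_R$. We estimate
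$\ip{(\omega-\chi(1))\one_S}_R$ on $R_{1/\delta}$, with $\kappa=1/L$.
\item We estimate $\ov_r$ on $R_r$, with $\kappa=\kappa_r$. All the sets involved
are stored at this resolution. Here we use the identity
$(n-1)^+=\int_0^1\beta^{-2}\Pr[\Bin(n,\beta)\ge2]\,d\beta$, which expresses
$(n_r-1)^+$ through random subcollections of $\cB_r$. As in
Lemma~\ref{lem:fast}, the additive error is
$O(\Lambda|\cB|\log(2k)/(\kappa_rr))\le L^2|\cB|/r+L\delta|\cB|$.
\end{itemize}
Lemma~\ref{lem:samp} is two-sided, and its error can be expressed using either
measure. So each confidence bound is computable, and it is within a constant
times its error term of the truth. Adding the errors gives the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We exhibit a candidate whose expected score is large.

\paragraph{The candidate.} Order the optimal sets with the large ones first and
the small ones by decreasing $r(O)$. Let $P_O$ be the part of $O$ that lies in no
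earlier set, and let $Q_O=O\setminus P_O$. For small $O$ define
\[
\Gamma(O)=g(O)-\lambda-(1+\delta)\ip{w(\hy)\one_{Q_O}}_R .
\]
Call $O$ \emph{wanted} if it is large or if $\Gamma(O)>2\delta^2$. By
Lemma~\ref{lem:learn}(i), a small wanted set satisfies
\begin{equation}\label{eq:wanted}
p(O)>\delta^2,\qquad \Gamma(O)\le2p(O),\qquad \ip{w(\hy)\one_{Q_O}}_R\le p(O).
\end{equation}
Let $r^*$ be the least power of two $r\in[1,1/\delta)$ such that at least
$L^3k/r$ wanted sets have $r(O)\ge r$. If there is none, let $r^*=1/\delta$. Let
$\cO_1$ consist of the wanted sets with $r(O)\ge r^*$, and let
$\cO_2=\cO\setminus\cO_1$. All sets in $\cO_2$ are small. Put
\[
U_j=\bigcup_{O\in\cO_j}P_O,\qquad u_1=|U_1|_R,\qquad a=|\cO_1|/k .
\]
For each $r<r^*$, fewer than $L^3k/r$ wanted sets have resolution $r$, and each of
them has $\Gamma(O)\le4r\delta^2$. Therefore
\begin{equation}\label{eq:small}
\sum_{O\in\cO_2}\Gamma(O)\le\tO(\delta^2k).
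\end{equation}
Our candidate is $(a,\cB)$, where $\cB$ consists of the members of $\cO_1$ that
are in the pool.

Put $\gamma=b+L'\delta+5\tau/c_0$. Our choice of parameters ensures
$\gamma\le\gamma_0$. Let $h'=\sum|Q_O|_R$, summed over the optimal sets on which
we stepped. Let $\Sigma=a^2k+\ip{D(y)\one_U}_R+Y$. We write $\cE$ for any quantity
bounded by
\[
O\big((\Sigma+\gamma^2k+1)/L\big)+\tO(\delta)(u_1+h)+O(h')+\tO(\delta^2k).
\]
By AM--GM this includes $\tO(\delta)\,((a+\gamma)k+\sqrt k)$. By
Lemma~\ref{lem:learn}(iii) it includes $O(\rho k)$.

\paragraph{The errors in the score.} The sets $P_O$ with $O\in\cB_r$ are disjoint
from one another and from $A_r$. Hence
$\ov_r\le\sum_{O\in\cB_r}\ip{\omega\one_{Q_O}}_R$. The sets on which we stepped
contribute at most $h'$ to these sums.

For the other sets we use $\omega\le e^{-c\hy}\le w(\hy)+O(a+b)$ together
with~\eqref{eq:wanted}. Each contributes $O(r\delta^2+a+b)$; for $r=\delta^{-2}$
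this holds simply because $|O|_R\le2K$. So
\[
\sum_r\kappa_r\ov_r=O\big(h'+\delta ak+(a+b)ak/L\big)=\cE .
\]
By the choice of $r^*$, the sum $\sum_{r\ge r^*}L^2|\cB|/r$ is $O(a^2k/L)$ or
$\tO(\delta ak)$. Since $|\omega-\chi(1)|\le\sqrt{D(y)}+\rho$, the last sum in
Lemma~\ref{lem:score} is $O(\ip{D(y)\one_U}_R+h'+\rho k)$. Also
$|A|_R\le u_1+2Kak$. Thus
\begin{equation}\label{eq:score}
\mathrm{score}\ge|C|+\ip{1-\chi(y)}+\theta\ip{\chi(y)\one_A}_R
-2\delta k\,\one_{\mathrm{overflow}}-\cE .
\end{equation}
The transcript at time $\tau$ determines $\cO_1$, the sets $P_O$, and $y$. A
member of $\cO_1$ with $P_O\ne\emptyset$ was not picked in Stage 1. Either we
stepped on it, or by Lemma~\ref{lem:order} it arrives after time $\tau$ with
probability at least $1-\tau$. So in expectation we may replace $A$ by $U_1$
in~\eqref{eq:score}, at a cost of $\tau u_1$.

\paragraph{The optimality condition.} From now on $w$ means $w(y)$, so that
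$w\le w(\hy)$. For a set $F$ let $\dev(F)=|F|-(1+\delta)|F|_R$. Then
\[
\Gamma(O)\ge\dev(O)+(1+\delta)\ip{w\one_{P_O}}_R-\lambda .
\]
Let $U'$ be the set of elements that lie in two or more optimal sets. The sets
$O\setminus O'$ with $O\in\cO_2$ partition $U_2\setminus U'$. By
Lemma~\ref{lem:samp} with $\kappa=\delta$,
\[
\sum_{O\in\cO_2}\dev(O)-\dev(U_2)=\sum_{O\in\cO_2}\dev(O')-\dev(U_2\cap U')
\ge-3\delta h-\tO(\delta^2k).
\]
Here each $O'$ is fixed before $R$ is drawn, and $U_1$ and $U_2$ have complexity
$O(k)$. Similarly, $\Delta(\one_{U_2})=\Delta(\one_U)-\Delta(\one_{U_1})\ge-\cE$.

Put $M_2=\ip{w\one_{U_2}-(1-a)yw}_R$. Using Lemma~\ref{lem:learn}(iv) and
$|\cO_2|=(1-a)k$, we obtain
\[
\sum_{O\in\cO_2}\Gamma(O)\ge M_2-(1-a)\Delta(y)
+\delta\big\langle(w-1)(\one_{U_2}-(1-a)y)\big\rangle_R-\cE .
\]
The function in the last bracket is at least $\frac{1-a}4y\one_{y\ge2}-a$ on
$U_2$, and at least $\frac{1-a}4y\one_{y\ge2}-\bar y$ elsewhere. This is where the
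factor $1+\delta$ in the algorithm is used. With~\eqref{eq:small} we get
$M_2\le(1-a)Z+\cE$. Since $|Z|=O(\delta k)$ and $\mu'=1\pm O(a+\gamma)$,
Lemma~\ref{lem:fast} now gives
\begin{equation}\label{eq:cancel}
\mu'M_2\le Z+\cE\le e\,\Delta(1-\chi(y))+\cE .
\end{equation}

\paragraph{Summing the key inequality.} Sum $G_2$ over $U_2$, $G_1$ over $U_1$,
and $G_0$ over the remaining elements, all with respect to $R$. The result is
$e\ip{1-\chi+\theta\chi\one_{U_1}}_R+\mu'M_2-(e-1)|U|_R$. By
Lemma~\ref{lem:key} and~\eqref{eq:cancel},
\begin{align*}
e\big(\ip{1-\chi}+\theta\ip{\chi\one_{U_1}}_R\big)\ge{}&
(e-1-b)|U|_R-C_0\gamma^2|U|_R-\cE\\
&+c_0\big((a^2+1/k)|U|_R+\ip{D\one_U}_R+Y+\gamma u_1\big).
\end{align*}
We have $|U|_R=|U|\pm\tO(\delta^2k+\delta)$ and $k/4-|B|\le|U|_R\le2k$. Also
$|C|+|U|\ge\opt-\delta k\,\one_{\mathrm{overflow}}-\tO(\delta^2k)$. Substituting
into~\eqref{eq:score} gives
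\begin{align*}
e\,\EE[\mathrm{score}]\ge(e-1)\opt+\EE\Big[&\ |C\setminus B|-\tfrac Tk|U|
+\tfrac{c_0}4(1+\Sigma)+(c_0\gamma-e\tau)u_1-2C_0\gamma^2k-\cE\\
&+(1-2c_0)|B|-2N_0-8\delta k\,\one_{\mathrm{overflow}}\Big].
\end{align*}
It remains to check that each loss is paid for.
\begin{itemize}
\item By Lemma~\ref{lem:clean}, the first two terms have expectation at least
$\frac Tk\EE[h/2-|U^*|]-O(T/k)$.
\item By Lemma~\ref{lem:order}, given Stage 1, a set that was not picked arrives
in Stage 2 with probability $\tO(\delta)$. As $Q_O\subseteq O'$, we get
$\EE h'\le\tO(\delta)\EE h+\tO(\delta^2k)$. If $k\ge k_0$ then $T/k\ge L'\delta$,
so $\frac Tk\EE[h/2]$ pays for all the terms in $h$. If $k<k_0$ then
$h\le Kk_0$, and those terms are at most $1/L$.
\item Since $U^*\subseteq U_1$ and $T/k\le\tau$, we have
$\frac Tk|U^*|\le2\tau u_1+\tO(\delta^2k)$. By the definition of $\gamma$, the
term $c_0\gamma u_1$ pays for this, for $e\tau u_1$, and for $\tO(\delta)u_1$.
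\item The term $c_0\Sigma/4$ pays for $O(\Sigma/L)$.
\item We have $\gamma^2k\le2N_0^2/k+\delta^2k\polylog(n,m)+O(\log^2k/k)$, where
the last term is present only if $k\ge k_0$. By Lemma~\ref{lem:clean}, each of
$N_0$, $N_0^2/k$ and $\delta k\,\one_{\mathrm{overflow}}$ is at most $2|B|/K$.
Their coefficients are at most absolute constants, so $(1-2c_0)|B|$ pays for them
when $K$ is large.
\end{itemize}
The remaining terms $O(1/L)$, $O(T/k)$ and $O(\log^2k/k)$ add up to less than
$c_0/8$. We conclude that
\[
e\,\EE[\mathrm{score}]\ge(e-1)\opt+c_0/8-\delta^2k\polylog(n,m).
\]
Since $k/2<\opt\le k$, the theorem follows. \qed

\medskip
There are $(k\polylog(n,m))^{O(k)}\le k^{O(k)}\poly(n,m)$ candidates, and they can
be enumerated within the space bound. This gives the running time stated in the
introduction.

\section{Lower Bound}

\begin{theorem}\label{thm:lb}
There are constants $k_1,C,\eps_0>0$ such that the following holds for
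$k\ge k_1$, $0\le\eps\le\eps_0$ and $m\ge k^C$. Every single-pass random order
algorithm with expected ratio $1-1/e-\eps$ uses
$\Omega(\min\{k,1/\eps\}^2\log m)$ bits on some instance with $m$ sets and
$n=O(k^3\log m)$ elements.
\end{theorem}

In the hard instance all sets have the same size, but about half of each set lies
in a small common \emph{core}. The optimal sets waste slightly less on the core
than the others do. Noticing this amounts to detecting a small correlation, and
we need this to be hard even for tests that rarely succeed.

\subsection{Detecting a Correlation}

Let $P_\rho$ be the law of $X,Y\in\{\pm1\}^N$ whose coordinate pairs are
independent, with uniform marginals and $\EE X_jY_j=\rho$.

\begin{lemma}\label{lem:corr}
Let $0<\rho\le1/2$, and let $F$ be a union of at most $2^s$ disjoint
combinatorial rectangles. If $\ell=\ln(1/P_\rho(F))$, then
\[
\ln(1/P_0(F))=O\big(\ell+\rho\sqrt{N\ell}+\rho^2s+\rho^3N\big).
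\]
\end{lemma}
\begin{proof}
Let $\Phi=\ln(P_\rho/P_0)=\sum_j\ln(1+\rho X_jY_j)$. Fix a rectangle $A\times B$,
let $Q$ be $P_\rho$ conditioned on it, and let $d=\ln(1/P_\rho(A\times B))$. The
marginals of $Q$ are supported on $A$ and $B$. So $\ln(1/P_0(A\times B))$ is at
most the sum of their divergences from uniform, which equals
$D_{\mathrm{KL}}(Q\|P_0)-I_Q(X;Y)$. That is,
\begin{equation}\label{eq:rect}
\ln\frac{P_\rho(A\times B)}{P_0(A\times B)}\le\EE_Q\Phi-I_Q(X;Y).
\end{equation}
Put $V_j=(X_{<j},Y_{>j})$. The chain rule gives
$I_Q(X;Y)\ge\sum_jI_Q(X_j;Y_j\mid V_j)$.

Given $V_j$, the law $q$ of $(X_j,Y_j)$ is proportional to $1+\rho xy$ times a
function of $x$ times a function of $y$. Hence
$q_{++}q_{--}=(\frac{1+\rho}{1-\rho})^2q_{+-}q_{-+}$. Let $\alpha_j,\beta_j$ be
the means of $q$, and let $\varsigma=4(q_{++}q_{--}-q_{+-}q_{-+})$ be its
covariance. Then $\varsigma=O(\rho)$ and
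$16q_{+-}q_{-+}=(1-\alpha_j^2)(1-\beta_j^2)+O(\rho)$. It follows that
$\varsigma=\rho(1-\alpha_j^2)(1-\beta_j^2)+O(\rho^2)$. By Pinsker's inequality,
the mutual information of $q$ is at least
\[
\varsigma^2/2\ge\rho^2/2-\rho^2(\alpha_j^2+\beta_j^2)-O(\rho^3).
\]
Expand $D_{\mathrm{KL}}(Q\|P_\rho)=d$ by revealing $Y$ and then
$X_1,X_2,\ldots$ in turn. Pinsker's and Jensen's inequalities give
$\sum_j\EE_Q(\alpha_j-\rho\beta_j)^2\le2d$. Revealing $X$ and then
$Y_N,Y_{N-1},\ldots$ gives $\sum_j\EE_Q(\beta_j-\rho\alpha_j)^2\le2d$. So
$\sum_j\EE_Q(\alpha_j^2+\beta_j^2)=O(d)$. As
$\EE_{P_\rho}\Phi=N(\rho^2/2+O(\rho^4))$, the right side of~\eqref{eq:rect} is at
most $\EE_Q\Phi-\EE_{P_\rho}\Phi+O(\rho^2d+\rho^3N)$.

Average over the rectangles of $F$ according to $P_\rho(\cdot\mid F)$. The average
of $d$ is at most $\ell+s$. By the log-sum inequality,
\[
\ln\frac{P_\rho(F)}{P_0(F)}\le\EE_{P_\rho}[\Phi\mid F]-\EE_{P_\rho}\Phi
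+O\big(\rho^2(\ell+s)+\rho^3N\big).
\]
Finally, $\Phi$ is subgaussian with variance proxy $O(\rho^2N)$. So conditioning
on an event of probability $e^{-\ell}$ raises its mean by $O(\rho\sqrt{N\ell})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

\paragraph{The instance.} Let $\rho=C_1\max\{\eps,1/k\}$ and
$N=\lceil C_1\rho^{-2}\ln m\rceil$, for a large constant $C_1$. By the choice of
$\eps_0$ and $k_1$, we may take $\rho$ below any fixed constant. Let
$n_0=\lceil k(1+\rho)N/2\rceil$ and $n=N+n_0$. The core $H$ is a uniformly random
$N$-subset of $[n]$.

A \emph{decoy} contains each core element independently with probability $1/2$,
and is filled up to size $N$ with a random subset of $[n]\setminus H$. A
\emph{planted} set is defined in the same way with probability $(1-\rho)/2$. The
instance has $m-k$ independent decoys and $k$ planted sets. We couple the planted
sets by letting their non-core parts be consecutive intervals in a random cyclic
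order of $[n]\setminus H$. IDs are assigned at random.

By Chernoff bounds, with probability $1-O(1/m)$ the planted sets cover at least
$(1-\rho/100)n_0$ elements, and every decoy contains at most a $(1-\rho/2)/k$
fraction of $[n]\setminus H$. Given these sizes, $k$ decoys cover in expectation
at most $(1-1/e-\rho/(2e)+O(1/k))n_0$ non-core elements. The coverage indicators
are negatively associated. So a deviation of $\rho n_0/100$ has probability
$\exp(-\Omega(\rho^2kN))\le m^{-k-1}$, and we can take a union bound over all
choices of $k$ decoys. The core adds only $N\le2n_0/k$ elements. Thus, with
probability $1-O(1/m)$, every solution without a planted set has ratio at most
$1-1/e-\rho/6+O(1/k)$.

It now suffices to show that an algorithm with $s\le c\rho^{-2}\ln m$ bits, for a
small constant $c$, outputs a planted set with probability $O(1/k)$. Note that
$s\le m^{1/10}$. We fix the algorithm's coins and the sequence of IDs, and we let
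it know its position in the stream.

\paragraph{Decoys are forgotten.} Consider first the \emph{null stream}, which
consists of $m$ independent decoys $S_1,\ldots,S_m$. Let $M_j$ be the memory state
after $S_j$. Cut the stream into blocks of length $\lceil\sqrt m\rceil$, and let
$j^+$ be the last position of the block containing $j$. Let $f_j(H,M_{j-1},M_j)$
be the total variation distance between the laws of $M_{j^+}$ given $(H,M_j)$ and
given $(H,M_{j-1})$, when all subsequent sets are decoys. By Pinsker's inequality,
\[
\EE f_j^2\le\tfrac12I(M_{j^+};S_j\mid H,S_{<j}).
\]
By the chain rule, these informations add up to at most $s$ in each block. So for
a uniformly random $j$ we have $\EE f_j^2\le s/\sqrt m$, and
$\Pr[f_j>m^{-1/10}]\le m^{-1/5}$.

\paragraph{Planted sets are forgotten.} Alice holds $X\in\{\pm1\}^N$ and Bob holds
$Y\in\{\pm1\}^N$. They publicly draw a position $j$ and $N$ disjoint random pairs
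$(u_{i,1},u_{i,-1})$ of elements. Alice sets $H=\{u_{i,X_i}:i\in[N]\}$, and Bob
sets $S=\{u_{i,-Y_i}:i\in[N]\}$. Given $H$, the set $S$ is a decoy under $P_0$ and
a planted set under $P_\rho$.

Alice uses further public coins to simulate $j-1$ decoys, and sends $M_{j-1}$. Bob
feeds $S$ to the algorithm and returns $M_j$. Alice announces whether
$f_j>m^{-1/10}$. For fixed public coins, this event $F$ is a union of at most
$2^{2s+1}$ disjoint rectangles.

By Markov's inequality, $P_0(F)\le m^{-1/10}$ for all but an $m^{-1/10}$ fraction
of the coins. For such coins Lemma~\ref{lem:corr} gives
\[
\tfrac1{10}\ln m=O\big(\ell+\sqrt{C_1\ell\ln m}+(c+C_1\rho)\ln m\big).
\]
When $c$ and $\rho$ are small, this forces $\ell\ge c'\ln m$ for a constant
$c'\in(0,1/10]$. Hence $\EE f_j\le3m^{-c'}$ when a single planted set is placed at
a random position $j$.

\paragraph{The hybrid argument.} In the real stream, the planted sets lie in
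distinct blocks except with probability $O(k^2/\sqrt m)$. Fix $H$, the planted
sets and such positions for them. Replace the planted sets by decoys, one at a
time, from first to last.

The set being replaced, say at position $j$, is preceded only by decoys and is
followed only by decoys up to position $j^+$. So the replacement changes the law
of $M_{j^+}$, and hence of the output, by at most the expectation of $f_j$ over
the preceding decoys. Given $H$, each planted set on its own has the planted law
and a uniform position. So the expected total change is at most $3km^{-c'}$.

In the null stream the output is independent of the planted positions, and it hits
one of them with probability at most $k^2/m$. Therefore the algorithm outputs a
planted set with probability $O(km^{-c'}+k^2/\sqrt m)$. This is $O(1/k)$ when
$m\ge k^C$. The expected ratio is then at most $1-1/e-\rho/6+O(1/k)$, which is
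less than $1-1/e-\eps$. \qed

\section{Conclusion}

We showed that one pass over a random order stream gives a
$(1-1/e-\eps)$-approximation of maximum coverage in $\tO(\eps^{-3/2}k)$ bits.
This proves the conjecture of~\cite{CMW24}, and it shows that the size of the
subsampled universe is not a barrier. We also showed that no bound of the form
$\tO(k/\eps^c)$ with $c<1$ holds for all $k$ and $\eps$.

Three questions remain. What is the best exponent in $[1,3/2]$? Can one go below
$\eps^{-2}k$ in polynomial time? And since our lower bound does not grow with $k$
once $k\ge1/\eps$, could $\tO(k+\poly(1/\eps))$ bits be enough?

\begin{thebibliography}{MBKVK15}\small
\bibitem[AD15]{AD15} S.~Agrawal and N.~Devanur. Fast algorithms for online stochastic convex programming. SODA 2015.
\bibitem[Agg26]{Agg26} V.~Aggarwal. Leading constants for random-order submodular maximization over $p$-systems. arXiv:2612.12415.
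\bibitem[ASS19]{ASS19} S.~Agrawal, M.~Shadravan, and C.~Stein. Submodular secretary problem with shortlists. ITCS 2019.
\bibitem[Ber20]{Ber20} A.~Bernstein. Improved bounds for matching in random-order streams. ICALP 2020.
\bibitem[BFLS26]{BFLS26} N.~Buchbinder, M.~Feldman, S.~Liu, and S.~Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296.
\bibitem[BMKK14]{BMKK14} A.~Badanidiyuru, B.~Mirzasoleiman, A.~Karbasi, and A.~Krause. Streaming submodular maximization: massive data summarization on the fly. KDD 2014.
\bibitem[Cla10]{Cla10} K.~Clarkson. Coresets, sparse greedy approximation, and the Frank--Wolfe algorithm. \emph{ACM Trans. Algorithms}, 2010.
\bibitem[CMW24]{CMW24} A.~Chakrabarti, A.~McGregor, and A.~Wirth. Improved algorithms for maximum coverage in dynamic and random order streams. ESA 2024. arXiv:2403.14087.
\bibitem[CR12]{CR12} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.}, 2012.
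\bibitem[DRY11]{DRY11} S.~Dughmi, T.~Roughgarden, and Q.~Yan. From convex optimization to randomized mechanisms: toward optimal combinatorial auctions. STOC 2011.
\bibitem[Fei98]{Fei98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM}, 1998.
\bibitem[FNSZ20]{FNSZ20} M.~Feldman, A.~Norouzi-Fard, O.~Svensson, and R.~Zenklusen. The one-way communication complexity of submodular maximization with applications to streaming and robustness. STOC 2020.
\bibitem[FW14]{FW14} Y.~Filmus and J.~Ward. Monotone submodular maximization over a matroid via non-oblivious local search. \emph{SIAM J. Comput.}, 2014.
\bibitem[HLPS19]{HLPS19} U.~Hadar, J.~Liu, Y.~Polyanskiy, and O.~Shayevitz. Communication complexity of estimating correlations. STOC 2019.
\bibitem[HMM26]{HMM26} M.~Hajiaghayi, D.~Mittal, and M.~Monemizadeh. Near-optimal streaming submodular maximization over matroids. arXiv:2612.11684.
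\bibitem[KMVV13]{KMVV13} R.~Kumar, B.~Moseley, S.~Vassilvitskii, and A.~Vattani. Fast greedy algorithms in MapReduce and streaming. SPAA 2013.
\bibitem[LRVZ21]{LRVZ21} P.~Liu, A.~Rubinstein, J.~Vondr\'ak, and J.~Zhao. Cardinality constrained submodular maximization for random streams. NeurIPS 2021.
\bibitem[MBKVK15]{MBKVK15} B.~Mirzasoleiman, A.~Badanidiyuru, A.~Karbasi, J.~Vondr\'ak, and A.~Krause. Lazier than lazy greedy. AAAI 2015.
\bibitem[MG82]{MG82} J.~Misra and D.~Gries. Finding repeated elements. \emph{Sci. Comput. Program.}, 1982.
\bibitem[MV19]{MV19} A.~McGregor and H.~T.~Vu. Better streaming algorithms for the maximum coverage problem. \emph{Theory Comput. Syst.}, 2019.
\bibitem[NTM+18]{NTM18} A.~Norouzi-Fard, J.~Tarnawski, S.~Mitrovi\'c, A.~Zandieh, A.~Mousavifar, and O.~Svensson. Beyond $1/2$-approximation for submodular maximization on massive data streams. ICML 2018.
\bibitem[SG09]{SG09} B.~Saha and L.~Getoor. On maximum coverage in the streaming model \& application to multi-topic blog-watch. SDM 2009.
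\bibitem[Sri01]{Sri01} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. FOCS 2001.
\bibitem[SST10]{SST10} N.~Srebro, K.~Sridharan, and A.~Tewari. Smoothness, low noise and fast rates. NIPS 2010.
\bibitem[WCW23]{WCW23} R.~Warneke, F.~Choudhury, and A.~Wirth. Maximum coverage in random-arrival streams. ESA 2023.
\end{thebibliography}

\end{document}
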